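\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Ind{\operatorname{Ind}}
\def\Prim{\operatorname{Prim}}
\def\cortex{\operatorname{cor}}
\def\pr{\operatorname{pr}}
\def\supp{\operatorname{supp}}
\def\HH{\mathcal{H}}
\def\FF{\mathcal{F}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\FC{[\mathrm{FC}]^-}
\def\FD{[\mathrm{FD}]^-}
\def\IN{[\mathrm{IN}]}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The cortex and the Hausdorff dual problem]
{Separation of the trivial representation and the Hausdorff dual problem for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
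A second countable locally compact group $G$ has trivial cortex if its trivial representation can be separated by disjoint open sets from every other point of the dual $\hat G$. We determine when this happens (i) for all groups with the Haagerup property, and so for all amenable groups, and (ii) for all compactly generated groups. In (i) the criterion is purely group-theoretic, and in (ii) it is relative property (T) for the closed commutator subgroup. We then solve the Hausdorff dual problem for amenable groups up to cocompact embedding. A group $H$ is a closed subgroup of an amenable group with Hausdorff dual if and only if every compactly generated open subgroup of $H$ has relatively compact commutator subgroup, and in that case $H$ is cocompact in an amenable group whose $C^*$-algebra has continuous trace.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are locally compact and second countable, and all their representations are unitary and strongly continuous. The dual $\hat G$ of a group $G$ is the spectrum of $C^*(G)$, and $1_G$ denotes the trivial representation. The \emph{cortex} $\cortex(G)$ is the set of those $\pi\in\hat G$ which cannot be separated from $1_G$ by disjoint open sets. It is \emph{trivial} if it equals $\{1_G\}$. The cortex owes its importance to the theorem of Vershik and Karpushev that it contains every irreducible $\pi$ with $H^1(G,\pi)\neq0$ \cite{VK,Lou}.

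We are concerned with two long-standing problems: which groups have trivial cortex, and which groups have Hausdorff dual? The first was taken up by Bekka and Kaniuth \cite{BK,K}, who dealt with connected Lie groups and with amenable groups having a compact invariant neighbourhood of the identity. Also, by the combined results of Vershik--Karpushev and Shalom \cite{Sh}, a compactly generated group with compact abelianisation has trivial cortex exactly when it has property (T). The second problem was solved by Liukkonen for groups with a compact invariant neighbourhood \cite{L}, and by Baggett and Sund for connected groups \cite{BS}. In both cases $\hat G$ is Hausdorff precisely when $G$ is Type I and has relatively compact conjugacy classes. These results rest on hypotheses which most totally disconnected groups do not satisfy.

In \S\ref{sec-cortex} we solve the first problem for two large classes. If $G$ is amenable, or just has the Haagerup property, then $\cortex(G)$ is trivial if and only if the compactly generated open subgroups of $G$ have relatively compact commutator subgroups and the conjugacy classes of $G$ are bounded in a weak sense (Theorem~\ref{thm-haagerup}). If $G$ is compactly generated, then $\cortex(G)$ is trivial if and only if the pair $(G,\overline{[G,G]})$ has relative property (T) (Theorem~\ref{thm-cg}). Both proofs depend on Proposition~\ref{prop-split}, which shows that a spectral projection that is almost invariant for obvious reasons is in fact exactly invariant.

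In \S\ref{sec-embed} we turn to the second problem. Theorem~\ref{thm-haagerup} restricts the compactly generated subgroups of an amenable group with Hausdorff dual, and we show that there is no other restriction on its closed subgroups: every group which obeys this one is cocompact in an amenable group whose $C^*$-algebra has continuous trace (Theorems~\ref{thm-embed} and~\ref{thm-circle}). For instance, every countable locally finite group is a cocompact lattice in a group with countable Hausdorff dual (Corollary~\ref{cor-elliptic}). So the answer found in \cite{L,BS} is far from correct in general. Individual groups with Hausdorff dual and unbounded conjugacy classes can be extracted from older work, by applying Williams's continuous-trace criterion \cite{W} to a group of Wu and Yu \cite{WY}, or from Nebbia's description of the dual of the horocycle stabiliser of a tree \cite{N}. Our contribution is the exact determination of the closed subgroups which occur. In \S\ref{sec-ex} we show that, in a Hausdorff dual, $1_G$ can have any upper multiplicity, and we give two nilpotent examples which mark the limits of our results.

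We do not describe the groups with trivial cortex which are neither compactly generated nor have the Haagerup property. Nor do we give a general criterion for an individual amenable group to have Hausdorff dual.

\subsection*{Notation and preliminaries}
We regard bounded measures on $G$ as multipliers of $C^*(G)$. We write $\delta_s$ for the point mass at $s$, and $p_K$ for the normalised Haar measure of a compact subgroup $K$, so that $\pi(p_K)$ is the projection onto the $K$-fixed vectors. The kernel of $1_G$ in $C^*(G)$ is denoted by $I(G)$, and the identity component of $G$ by $G^0$. The group $G$ has the \emph{Haagerup property} if $1_G$ is weakly contained in a representation whose coefficients vanish at infinity. For amenable $G$ the regular representation will do.

A $C^*$-algebra has continuous trace if and only if its spectrum is Hausdorff and every point satisfies Fell's condition, and every non-zero Type I algebra has a non-zero ideal with continuous trace \cite[4.5.3--4.5.5]{Dix}. Continuous trace is preserved by Morita equivalence.

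A group is $\IN$ if it has a compact conjugation-invariant neighbourhood of $e$, it is $\FC$ if its conjugacy classes are relatively compact, and it is $\FD$ if its commutator subgroup is relatively compact. Every $\FD$ group is $\FC$. Every $\FC$ group is a countable union of compact invariant sets, and so is $\IN$ by Baire's theorem. We need the following results from \cite[Theorem~3.20]{GM} and \cite{L}.

\begin{thm}\label{thm-known}\textup{(Grosser--Moskowitz, Liukkonen)}
\begin{enumerate}
\item A compactly generated $\FC$ group is $\FD$.
\item A Type I $\IN$ group has Hausdorff dual if and only if it is $\FC$.
\end{enumerate}
\end{thm}

We call $G$ \emph{locally $\FD$} if each of its compactly generated open subgroups is $\FD$. This property passes to closed subgroups and to quotients, and it implies amenability. The next lemma fixes notation for such groups.

\begin{lemma}\label{lem-structure}
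Let $G$ be locally $\FD$. Choose compactly generated open subgroups $L_0\subset L_1\subset\cdots$ with union $G$ and with $L_0/G^0$ compact. Then there are a vector group $V\cong\R^a$, a discrete abelian group $D$ and a quotient homomorphism $q:G\to V\times D$ such that
\begin{enumerate}
\item $\ker q$ is the union of the compact subgroups of $G$, and each $K_j:=L_j\cap\ker q$ is compact;
\item $q(L_j)=V\times D_j$, where $D_j$ is free abelian of finite rank and $D_0=\{0\}$;
\item the restriction of $q$ to each $L_j$ is proper, and $q(G^0)=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient of $L_j$ by its compact subgroup $\overline{[L_j,L_j]}$ is compactly generated and abelian, so it is the product of a compact group and a group $\R^a\times\Z^b$. Hence $L_j$ has a largest compact subgroup $K_j$, and $L_j/K_j\cong\R^a\times\Z^b$, with $b=0$ if $j=0$. The normal subgroup $E=\bigcup_jK_j$ meets $L_j$ in $K_j$, so it is closed, and $G/E$ is abelian. The open subgroup $V=L_0/K_0$ of $G/E$ is divisible, and therefore has a discrete complement $D$. This gives (1), (2) and the properness. Finally, $q(G^0)$ is a closed, connected and cocompact subgroup of $V$, so it equals $V$.
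\end{proof}

\section{Groups with trivial cortex}\label{sec-cortex}

A group is $\FC$ if for every $s$ there is a compact set $K$ with $sx\in xK$ for all $x$. Our first theorem says that triviality of the cortex corresponds to allowing an arbitrarily small error on the left.

\begin{thm}\label{thm-haagerup}
A group $G$ has the Haagerup property and trivial cortex if and only if
\begin{enumerate}
\item $G$ is locally $\FD$; and
\item for every $s\in G$ and every neighbourhood $U$ of $e$ there is a compact set $K\subset G$ such that $sx\in UxK$ for all $x\in G$.
\end{enumerate}
In particular, such a group is amenable.
\end{thm}

The proof needs two preliminary results. The first is a form of the standard description of separated points (see \cite[3.9.4]{Dix}).

\begin{lemma}\label{lem-norm}
The cortex of $G$ is trivial if and only if, for every $a\in I(G)$, $\|\pi(a)\|\to0$ as $\pi\to1_G$ in $\hat G$. The convergence is then uniform on compact subsets of $I(G)$.
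\end{lemma}

\begin{proof}
Suppose that the cortex is trivial, and let $a\in I(G)$ and $\epsilon>0$. The set $\{\pi:\|\pi(a)\|\geq\epsilon\}$ is compact \cite[3.3.7]{Dix}, and each of its points can be separated from $1_G$. So it misses a neighbourhood of $1_G$. Uniformity holds because representations are contractive. Conversely, given $\sigma\neq1_G$, choose $a\in I(G)$ with $\|\sigma(a)\|=2$. Then $\{\pi:\|\pi(a)\|>1\}$ is an open neighbourhood of $\sigma$ which misses a neighbourhood of $1_G$.
\end{proof}

\begin{prop}\label{prop-split}
Let $C$ be a compact symmetric neighbourhood of $e$ in $G$, let $L$ be the subgroup it generates, and let $0<\epsilon\leq1/20$. There exist $u\in C^*(G)$ with $1_G(u)=1$ and a compact set $\FF\subset I(G)$ with the following property. If $\pi$ is a representation of $G$ such that
\[
\|\pi(u)\|>1/2\quad\text{and}\quad\|\pi(a)\|\leq\epsilon\quad(a\in\FF),
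\]
then there is a non-zero projection $P$ which commutes with $\pi(L)$ and satisfies $\|(\pi(s)-1)P\|\leq2\epsilon$ for all $s\in C$.
\end{prop}

\begin{proof}
Let $u\in L^1(G)$ be a symmetric probability measure supported in $C$, and set $a_s=\delta_s*u-u$. The set $\{a_s:s\in C\}$ is compact in $L^1(G)$. So there is a probability measure $v\in L^1(G)$, supported in $C$, such that
\begin{equation}\label{eq-v}
\|v*a_s-a_s\|_1\leq\epsilon\quad\quad(s\in C).
\end{equation}
We take $\FF=\{a_s:s\in C\}\cup\{v-u\}$.

Let $\pi$ be as in the statement. The self-adjoint contraction $T=\pi(u)$ satisfies $\|T^2-T\|=\|\int\pi(a_s)\,du(s)\|\leq\epsilon$, so its spectrum lies in $[-2\epsilon,2\epsilon]\cup[1-2\epsilon,1]$. Let $P$ be the spectral projection for the second interval and let $Q=1-P$. Then $P\neq0$ because $\|T\|>1/2$. On the range of $P$ the operator $T$ has an inverse of norm at most $2$. Since $\pi(a_s)P=(\pi(s)-1)PT$, we obtain $\|(\pi(s)-1)P\|\leq2\epsilon$ for $s\in C$. Note also that
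\begin{equation}\label{eq-Qv}
\|Q\pi(v)\|\leq\|QT\|+\|\pi(v-u)\|\leq3\epsilon.
\end{equation}

For a bounded measure $m$ put $c(m)=Q\pi(m)P$, and let $\kappa=\sup_{s\in C}\|c(\delta_s)\|\leq 1$. We will show that $\kappa=0$. We have
\begin{equation}\label{eq-cocycle}
c(m*m')=Q\pi(m)\,c(m')+c(m)\,\pi(m')P.
\end{equation}
Thus $x\mapsto\|c(\delta_x)\|$ is subadditive, and $\|c(m)\|\leq n\kappa\|m\|_1$ whenever $m$ is supported in $C^n$. Let $s\in C$. Since $QTP=0$, we have $c(a_s)=c(\delta_s)T$, and hence
\[
\tfrac12\|c(\delta_s)\|\leq\|c(a_s)\|\leq\kappa.
\]
The measure $a_s-v*a_s$ is supported in $C^3$. So \eqref{eq-v}, \eqref{eq-Qv} and \eqref{eq-cocycle} give
\begin{align*}
\|c(a_s)\|&\leq\|c(a_s-v*a_s)\|+\|Q\pi(v)\|\,\|c(a_s)\|+\|c(v)\|\,\|\pi(a_s)\|\\
&\leq3\kappa\epsilon+3\epsilon\kappa+\kappa\epsilon.
\end{align*}
Therefore $\kappa\leq14\epsilon\kappa$, and $\kappa=0$. So the range of $P$ is invariant under $\pi(s)$ for all $s\in C$. As $C$ is symmetric, $P$ commutes with $\pi(L)$.
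\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-haagerup}]
Suppose that $\cortex(G)$ is trivial, and that $\rho$ is a representation which weakly contains $1_G$ and whose coefficients vanish at infinity.

We first prove (1). Let $L$ be generated by a compact symmetric neighbourhood $C$ of $e$, and take $u$ and $\FF$ from Proposition~\ref{prop-split} with $\epsilon=1/20$. By Lemma~\ref{lem-norm} there is a closed ideal $J$ of $C^*(G)$ such that $1_G\in\hat J$ and $\|\sigma(a)\|\leq\epsilon$ for all $\sigma\in\hat J$ and $a\in\FF$. Let $\pi$ be the subrepresentation of $\rho$ on the closed span of $\rho(J)\HH_\rho$. For $a\in\FF$,
\[
\|\pi(a)\|\leq\sup\{\|ab\|:b\in J,\ \|b\|\leq1\}\leq\epsilon.
\]
Moreover $(\ker\pi)J\subset\ker\rho\subset I(G)$ and $J\not\subset I(G)$. So $\ker\pi\subset I(G)$, and hence $\|\pi(u)\|\geq1$. Thus Proposition~\ref{prop-split} applies. If $\xi$ is a unit vector in the range of $P$, then
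\[
\|\rho(xsx^{-1})\xi-\xi\|\leq1/10\quad\quad(x\in L,\ s\in C).
\]
Since $\langle\rho(\cdot)\xi,\xi\rangle$ vanishes at infinity, each $s\in C$ has a relatively compact conjugacy class in $L$. The elements with this property form a subgroup. So $L$ is $\FC$, and it is $\FD$ by Theorem~\ref{thm-known}(1).

Next we prove (2), using the notation of Lemma~\ref{lem-structure}. Fix $s$ and $U$; we may assume that $U$ is compact. As $G/G^0$ is totally disconnected, there is an open subgroup $O$ with $G^0\subset O\subset UG^0$. Then $O/G^0$ is compact, so $O'=O\cap sOs^{-1}$ has finite index $n$ in $O$. Let $w\in L^1(G)$ be a probability measure supported in $O$, and put $a=\delta_s*w-w\in I(G)$. If $\pi_j\in\hat G$ has a non-zero $L_j$-fixed vector for each $j$, then $\pi_j\to1_G$. So by Lemma~\ref{lem-norm} there exists $j$ such that $\|\pi(a)\|^2\leq1/(2n)$ for every $\pi\in\hat G$ with a non-zero $L_j$-fixed vector. The permutation representation $\lambda_j$ on $\ell^2(G/L_j)$ has a cyclic $L_j$-fixed vector. When $\lambda_j$ is written as a direct integral of irreducible representations, almost all of them therefore have a non-zero $L_j$-fixed vector. Hence $\|\lambda_j(a)\|^2\leq1/(2n)$.

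Let $x\in G$ and let $Z$ be the $O$-orbit of $xL_j$ in $G/L_j$. It is finite, because $G^0$ acts trivially. Applying $\lambda_j(a)$ to the characteristic function of $Z$ shows that $|Z\setminus sZ|\leq|Z|/(2n)$. But $Z\setminus sZ$ is $O'$-invariant, and each $O'$-orbit in $Z$ has at least $|Z|/n$ points. So $Z\subset sZ$, and then $sZ=Z$. It follows that $sx\in OxL_j\subset UxL_j$. Write $sx=yxl$ with $y\in U$ and $l\in L_j$. Then $q(l)=q(s)-q(y)$, so $l$ lies in the compact set $K=L_j\cap q^{-1}(q(s)-q(U))$, which does not depend on $x$. This proves (2).

Conversely, assume (1) and (2). Then $G$ is amenable, and we must show that its cortex is trivial. The subgroup $W=G^0\cap\ker q$ is compact and normal. So $p_W$ is a central projection, and $(G/W)^\wedge$ is open and closed in $\hat G$. Since (1) and (2) pass to $G/W$, we may assume that $W=\{e\}$. Then $K_0$ embeds in $G/G^0$, and so is profinite. Consequently the elements $p_N*f$, with $N$ an open subgroup of $K_0$ and $f\in C_c(G)$, are dense in $C^*(G)$. By Lemma~\ref{lem-norm} it is enough to show that each of them satisfies
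\begin{equation}\label{eq-limsup}
\limsup_{\pi\to1_G}\|\pi(p_N*f)\|\leq\Big|\int_Gf\Big|.
\end{equation}

Choose $m$ with $\supp f\subset L_m$. The closed subgroup $NG^0$ has finite index in $K_0G^0=L_0$, so it is open. Thus $L_m$ is generated by $NG^0$ and a finite set $\Sigma$. By (2) there exists $j\geq m$ such that $sx\in NG^0xL_j=NxL_j$ for all $s\in\Sigma$ and $x\in G$. The elements of $G$ which preserve every $N$-orbit in $G/L_j$ form a subgroup. It contains $\Sigma$, $N$ and $G^0$, and hence $L_m$. So for $s\in L_m$ and $x\in G$ we can write $sx=yxl$ with $y\in N$ and $l\in L_j$. Here $q(l)=q(s)$, so $l\in sK_j$. Therefore
\begin{equation}\label{eq-commute}
p_N*\delta_s*\delta_x*p_{K_j}=p_N*\delta_x*\delta_s*p_{K_j}\quad\quad(s\in L_m,\ x\in G).
\end{equation}

Suppose that $\pi\in\hat G$ has a $K_j$-fixed unit vector $\xi$, and let $s\in L_m$. The span of $\pi(G)$ is weakly dense in $B(\HH_\pi)$, so \eqref{eq-commute} gives $\pi(p_N)\pi(s)T\xi=\pi(p_N)T\pi(s)\xi$ for every $T\in B(\HH_\pi)$. Taking $T=\langle\cdot\,,\xi\rangle\eta$ with $\eta$ arbitrary, we see that $\pi(p_N)\pi(s)=\langle\pi(s)\xi,\xi\rangle\pi(p_N)$. Hence
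\begin{equation}\label{eq-scalar}
\|\pi(p_N*f)\|\leq\Big|\int_Gf(s)\langle\pi(s)\xi,\xi\rangle\,ds\Big|.
\end{equation}
Now let $0<\epsilon<1$. Every $\pi$ in some neighbourhood of $1_G$ has a unit vector $\xi'$ which is moved by less than $\epsilon$ by each element of $K_j\cup\supp f$. The normalisation $\xi$ of $\pi(p_{K_j})\xi'$ is within $2\epsilon$ of $\xi'$. So \eqref{eq-scalar} gives $\|\pi(p_N*f)\|\leq|\int f|+5\epsilon\|f\|_1$, and \eqref{eq-limsup} follows.
\end{proof}

For amenable $\IN$ groups the next corollary is known \cite{BK,L}. The Lie groups in it may have infinitely many components.

\begin{cor}
Suppose that $G$ has the Haagerup property, and is either $\IN$ or a Lie group. Then $\cortex(G)$ is trivial if and only if $G$ is $\FC$, and $\hat G$ is Hausdorff if and only if $G$ is Type I and $\FC$.
\end{cor}

\begin{proof}
An $\FC$ group satisfies both conditions of Theorem~\ref{thm-haagerup}, by Theorem~\ref{thm-known}(1). Suppose conversely that $G$ satisfies them. Then $G$ has a compact invariant neighbourhood $U$ of $e$: in the Lie case take $G^0\cap q^{-1}(\Omega)$ for a compact neighbourhood $\Omega$ of $0$ in $V$. Condition (2) now gives $x^{-1}sx\in UK$ for all $x$, so $G$ is $\FC$. The last assertion follows from Theorem~\ref{thm-known}(2), since a group with Hausdorff dual is Type I by Glimm's theorem \cite[9.1]{Dix}.
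\end{proof}

We now drop the Haagerup property. Recall that a pair $(G,N)$ has \emph{relative property (T)} if every representation of $G$ which weakly contains $1_G$ has a non-zero $N$-fixed vector. When $G/N$ is compact, the next theorem is the consequence of \cite{VK,Sh} mentioned in the introduction. Like Shalom, we pass to a limit of rescaled representations, but we rescale on the commutator subgroup only.

\begin{thm}\label{thm-cg}
Let $G$ be compactly generated and let $N=\overline{[G,G]}$. The following are equivalent:
\begin{enumerate}
\item the cortex of $G$ is trivial;
\item the set $(G/N)^\wedge$ of one-dimensional representations is open in $\hat G$;
\item the pair $(G,N)$ has relative property (T).
\end{enumerate}
\end{thm}

\begin{proof}
Tensoring with a character is a homeomorphism of $\hat G$. So if (2) fails, there is a sequence $\pi_n\to1_G$ in $\hat G\setminus(G/N)^\wedge$. No $\pi_n$ has a non-zero $N$-fixed vector, and so $\bigoplus_n\pi_n$ violates (3). If (2) holds, let $J$ be the ideal with spectrum $(G/N)^\wedge$. For any $\rho$ which weakly contains $1_G$, the space $\rho(J)\HH_\rho$ is non-zero and fixed by $N$. Thus (2) and (3) are equivalent. They imply (1) because $(G/N)^\wedge$ is closed and Hausdorff.

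Suppose that (1) holds and (2) fails, and let $(\pi_n)$ be as above. The functions $\ell_n(x)=\|\pi_n(x)-1\|$ are subadditive and conjugation-invariant. Let $C$ be a compact symmetric neighbourhood of $e$ which generates $G$. By Lemma~\ref{lem-norm} and the lower semi-continuity of $\pi\mapsto\|\pi(u)\|$, Proposition~\ref{prop-split} applies to $\pi_n$ for any given $\epsilon$ once $n$ is large. By irreducibility $P=1$. Hence
\[
\epsilon_n:=\sup_{s\in C}\ell_n(s)\to0.
\]

Let $S=N\cap C^4$. The normal subgroup of $G$ generated by $S$ contains $[G,G]$ and is open in $N$, so it equals $N$. Put $\eta_n=\sup_{y\in S}\ell_n(y)$; then $0<\eta_n\leq4\epsilon_n$. A compact subset of $N$ is covered by finitely many sets $yS$ with $y\in N$, so its elements are products of boundedly many conjugates of elements of $S$. Thus the functions $\ell_n/\eta_n$ are uniformly bounded on each compact subset of $N$.

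Choose $y_n\in S$ and unit vectors $\xi_n,\zeta_n$ such that the functions
\[
f_n(y)=\eta_n^{-1}\langle(\pi_n(y)-1)\xi_n,\zeta_n\rangle\quad\quad(y\in N)
\]
satisfy $|f_n(y_n)|\geq1/2$. For $y,y'\in N$ and $s\in C$ we have
\begin{align*}
|f_n(yy')-f_n(y)-f_n(y')|&\leq\ell_n(y)\ell_n(y')/\eta_n,\\
|f_n(sys^{-1})-f_n(y)|&\leq2\epsilon_n\ell_n(y)/\eta_n.
\end{align*}
Both right-hand sides tend to zero uniformly on compact sets. So the pointwise limit $f$ of $(f_n)$ along a free ultrafilter $\omega$ is a homomorphism $N\to\C$ which is invariant under conjugation by $G$.

For $k\geq1$ let $U_k$ be a neighbourhood of $e$ in $N$ with $U_k^k\subset S$. Since $|f_n|\leq1$ on $S$, the first estimate gives $k|f_n(y)|\leq|f_n(y^k)|+k\eta_n\leq1+k\eta_n$ for $y\in U_k$. Hence $f$ is continuous. If $y=\lim_\omega y_n$, the same bound shows that $\lim_\omega f_n(y^{-1}y_n)=0$. So $|f(y)|=\lim_\omega|f_n(y_n)|\geq1/2$, and $f\neq0$.

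The subgroup $N/\ker f$ is central in $G'=G/\ker f$. Thus $G'$ is nilpotent, and hence amenable. It is compactly generated, and its cortex is trivial because its dual is a subspace of $\hat G$. By Theorem~\ref{thm-haagerup} its closed commutator subgroup $N/\ker f$ is compact. This is impossible, since $f$ is a non-zero continuous homomorphism from that group to $\C$.
\end{proof}

\section{Closed subgroups of groups with Hausdorff dual}\label{sec-embed}

Condition (1) of Theorem~\ref{thm-haagerup} is inherited by closed subgroups. The next theorem shows that condition (2), the Type I property and the Hausdorff property can all be gained by a cocompact enlargement.

\begin{thm}\label{thm-embed}
Every locally $\FD$ group $H$ is isomorphic to a closed cocompact subgroup of an amenable group $G$ such that $C^*(G)$ has continuous trace.
\end{thm}

The embedding is a variant of the wreath-product embedding of Kaloujnine and Krasner \cite{KK}, cut down so as to be locally compact. We need two lemmas. The orthogonality argument in the first is of the kind used by Ol'shanskii \cite{O} and Nebbia \cite{N} for groups acting on trees.

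\begin{lemma}\label{lem-tower}
Let $G$ be the union of open subgroups $G_0\subset G_1\subset\cdots$, and let $S_j$ and $R_j$ be compact normal subgroups of $G_j$. Suppose that
\begin{enumerate}
\item the groups $S_j$ and $S_jR_j$ increase with $j$, and the groups $R_j$ decrease to $\{e\}$;
\item $gS_jg^{-1}\subset R_j$ whenever $g\notin G_j$; and
\item for each $j$, every neighbourhood of $e$ contains a compact subgroup which contains $gS_jg^{-1}$ for all but finitely many cosets $gG_j$.
\end{enumerate}
Then there are central projections $z_0\leq z_1\leq\cdots$ in the multiplier algebra of $C^*(G)$ such that $z_jC^*(G)$ is Morita equivalent to a direct summand of $C^*(G_j)$. For any representation $\pi$, the subrepresentation on $\pi(z_j)\HH_\pi$ is induced from $G_j$. If $\pi(z_j)=0$ for all $j$, then $\pi$ is trivial on $\bigcup_jS_jR_j$.
\end{lemma}

\begin{proof}
The projections $e_j=p_{R_j}(1-p_{S_j})$ increase with $j$, and $e_j$ commutes with $G_j$. If $g\notin G_j$ then $p_{R_j}(1-p_{gS_jg^{-1}})=0$ by (2), and so $e_j\delta_ge_j=0$. Thus the projections $\delta_ge_j\delta_g^{-1}$, indexed by $G/G_j$, are mutually orthogonal. If $N$ is a compact subgroup as in (3), all but finitely many of them are dominated by $1-p_N$. For $a\in C^*(G)$ we have $\|(1-p_N)a\|\to0$ as $N$ shrinks to $\{e\}$. So their sum converges strictly to a projection $z_j$. It commutes with $G$ and is therefore central, and $z_j\leq z_{j+1}$ because $e_j\leq z_{j+1}$.

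The ideal $z_jC^*(G)$ has $e_jC^*(G)e_j$ as a full corner. Since $e_j\delta_ge_j=0$ off $G_j$, this corner is the direct summand $e_jC^*(G_j)$ of the subalgebra $C^*(G_j)$. The decomposition $\pi(z_j)\HH_\pi=\bigoplus_{gG_j}\pi(g)\pi(e_j)\HH_\pi$ exhibits an induced representation. Finally, suppose that $\pi(e_j)=0$ for all $j$. A vector fixed by $R_m$ is then fixed by $S_jR_j$ for all $j\geq m$. As $m$ varies such vectors are dense, by (1), and the last assertion follows.
\end{proof}

Now let $H$ be locally $\FD$, and let $L_j$, $K_j$, $D_j$ and $q=(q_V,q_D):H\to V\times D$ be given by Lemma~\ref{lem-structure}. The indices $m_j=[K_j:K_{j-1}]$ are finite. We define discrete abelian groups
\[
F_j=\bigoplus_{i=1}^j\Z/m_i\Z,\qquad Y_j=D_j\times F_j,\qquad Y=\bigcup_{j\geq0}Y_j,
\]
and write $\pr:Y\to D$ for the first coordinate.

\begin{lemma}\label{lem-coordinates}
There is a bijection $\beta:H/L_0\to Y$ such that $\beta(L_0)=0$, $\pr(\beta(hL_0))=q_D(h)$ for $h\in H$, and, for each $j$, $\beta$ carries the sets $hL_j/L_0$ onto the cosets of $Y_j$.
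\end{lemma}

\begin{proof}
We define $\beta:L_j/L_0\to Y_j$ by induction, the case $j=0$ being trivial. The map $q_D$ induces an equivariant surjection $L_j/L_{j-1}\to D_j/D_{j-1}$. Its fibre over $0$ is $K_jL_{j-1}/L_{j-1}$, so every fibre has $m_j$ points. Choose representatives $t$ for $L_j/L_{j-1}$, including $e$, and label those in each fibre bijectively by elements $i(t)$ of the last summand $\Z/m_j\Z$ of $F_j$, with $i(e)=0$. The points $(q_D(t),i(t))$ then form a set of representatives for $Y_j/Y_{j-1}$, and
\[
\beta(thL_0)=(q_D(t),i(t))+\beta(hL_0)\quad\quad(h\in L_{j-1})
\]
is an extension with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-embed}]
We start by constructing $G$. Let $\Gamma$ be the group of permutations $\gamma$ of $Y$ which permute the cosets of $Y_j$ for every $j$ and satisfy
\[
\pr(\gamma y)=\pr(y)+\pr(\gamma0)\quad\quad(y\in Y).
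\]
It is a closed subgroup of the symmetric group of $Y$ in the topology of pointwise convergence, and it contains the translations. The stabiliser of $0$ preserves each of the finite sets $\{d\}\times F_j$ with $d\in D_j$, so it is compact as well as open. Thus $\Gamma$ is locally compact. Let
\[
B=\{b\in L_0^Y:q\circ b\text{ is constant}\},
\]
with the product topology. The homomorphism $b\mapsto q(b(0))$ of $B$ onto $V$ is proper, with kernel $K_0^Y$, so $B$ is locally compact. The group $\Gamma$ acts continuously on $B$ by permuting coordinates. We set
\[
G=B\rtimes\Gamma,\qquad\Phi(b,\gamma)=\big(q(b(0)),\pr(\gamma0)\big).
\]
Then $G$ is locally compact and second countable, and $\Phi$ is a continuous homomorphism of $G$ onto $V\times D$.

Let $G_j=\{(b,\gamma):\gamma Y_j=Y_j\}$. These subgroups are open and increase to $G$, and $\Phi(G_j)=V\times D_j$. The group
\[
M_j:=G_j\cap\ker\Phi=K_0^Y\rtimes\{\gamma\in\Gamma:\gamma0\in\{0\}\times F_j\}
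\]
is compact. So each $G_j$ is $\FD$, and $G$ is amenable.

Next we embed $H$. The group $G$ acts faithfully on $Y\times L_0$ by
\[
(b,\gamma)\cdot(y,l)=(\gamma y,b(\gamma y)l).
\]
Identify $H/L_0$ with $Y$ using Lemma~\ref{lem-coordinates}. Then left translation by $h\in H$ is an element $\gamma_h$ of $\Gamma$. Since $q(L_0)=V$, there is a section $r:Y\to H$ with $r(0)=e$ and $q_V\circ r=0$. Put
\[
b_h(y)=r(y)^{-1}h\,r(\gamma_h^{-1}y)\in L_0.
\]
Then $q(b_h(y))=q_V(h)$ for all $y$, so $\iota(h)=(b_h,\gamma_h)$ defines a continuous map $\iota:H\to G$. Under the homeomorphism $(y,l)\mapsto r(y)l$ of $Y\times L_0$ onto $H$, the element $\iota(h)$ acts as left multiplication by $h$. So $\iota$ is a homomorphism, and the orbit map $g\mapsto g\cdot e$ from $G$ to $H$ is a continuous left inverse for it. Hence $\iota$ is a homeomorphism onto a closed subgroup. The stabiliser of $e$ lies in $M_0$, so $G=\iota(H)M_0$ and $\iota(H)$ is cocompact.

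We now check the hypotheses of Lemma~\ref{lem-tower}. Say that $g\in G$ is \emph{trivial on} $Z\subset Y$ if it fixes $Z\times L_0$ pointwise. Let $S_j$ consist of the elements of $\ker\Phi$ which are trivial on $Y\setminus Y_j$, and $R_j$ of those which are trivial on $Y_j$. Both are closed subgroups of $M_j$ and are normal in $G_j$. If $(b,\gamma)\in M_j$, then the permutation which equals $\gamma$ on $Y_j$ and the identity elsewhere belongs to $\Gamma$. Indeed it preserves $\pr$, and each coset of each $Y_i$ is contained in $Y_j$, contains $Y_j$, or is disjoint from it. Cutting $b\in K_0^Y$ in the same way, we find that $M_j=S_jR_j$. Hypothesis (1) is now clear. For $g=(b,\gamma)$, the group $gS_jg^{-1}$ is trivial off the coset $\gamma Y_j$, and distinct cosets $gG_j$ give disjoint sets $\gamma Y_j$. This proves (2). For a finite set $Z\ni0$, the elements which are trivial on $Z$ form a compact subgroup, and it contains $gS_jg^{-1}$ unless $\gamma Y_j$ meets $Z$. These subgroups decrease to $\{e\}$ as $Z$ grows, which proves (3).

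Inside $G_j$, the group $L_0$ of constant functions and the group $D_j$ of translations commute, and $\Phi$ maps them onto $V$ and $D_j$. So $C^*(G_j)$ has continuous trace by Lemma~\ref{lem-app}. By Lemma~\ref{lem-tower}, the open and closed set $X_j=\{\pi\in\hat G:\pi(z_j)=1\}$ is the spectrum of an ideal with continuous trace, and any $\pi\in\hat G$ outside $\bigcup_jX_j$ is trivial on $\bigcup_jM_j=\ker\Phi$.

It remains to deal with these last points. They lie in the open set $X=\{\pi:\pi(p_{M_0})\neq0\}$. An $M_0$-bi-invariant function on $G$ may be viewed as a function on $G/K_0^Y=V\times\Gamma$. The abelian subgroup $A=V\times Y$ of this quotient acts simply transitively on $G/M_0$. So restriction to $A$ is injective on the bi-invariant functions in $C_c(G)$, and for two such functions and a suitable Haar measure on $A$,
\[
f*f'(t)=\int_{G/M_0}f(g)f'(g^{-1}t)\,dg=\int_Af(t')f'(t-t')\,dt'\quad\quad(t\in A).
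\]
Hence $p_{M_0}C^*(G)p_{M_0}$ is commutative. It is a full corner in the ideal with spectrum $X$, so that ideal has continuous trace.

The open sets $X$ and $X_j$ cover $\hat G$, so every point satisfies Fell's condition. Consider two distinct points of $\hat G$. If one lies in some $X_j$, they can be separated because $X_j$ is open, closed and Hausdorff. Otherwise both lie in the open Hausdorff set $X$. Thus $\hat G$ is Hausdorff, and $C^*(G)$ has continuous trace.
\end{proof}

\begin{thm}\label{thm-circle}
For a group $H$ the following are equivalent:
\begin{enumerate}
\item $H$ is locally $\FD$;
\item $H$ is a closed cocompact subgroup of an amenable group whose $C^*$-algebra has continuous trace;
\item $H$ is a closed subgroup of an amenable group with Hausdorff dual;
\item $H$ is a closed subgroup of an amenable group $G$ for which $\Prim C^*(G)$ is Hausdorff;
\item $H$ is a closed subgroup of a group with the Haagerup property and trivial cortex.
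\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies (2) is Theorem~\ref{thm-embed}, and (2) $\Longrightarrow$ (3) $\Longrightarrow$ (4) is immediate. Since $1_G$ is the only irreducible representation with kernel $I(G)$, (4) implies (5). Finally, (5) implies (1) by Theorem~\ref{thm-haagerup}.
\end{proof}

A group is \emph{locally elliptic} if each compact subset lies in a compact subgroup. It has the \emph{Howe--Moore property} if the coefficients of every representation without non-zero fixed vectors vanish at infinity. By \cite[Proposition~1.2]{CCLTV}, a non-compact group with this property is either locally elliptic or topologically simple modulo a compact normal subgroup. The first alternative turns out to be as large as it could be.

\begin{cor}\label{cor-elliptic}
Every locally elliptic group $H$ is a closed cocompact subgroup of a locally elliptic group $G$ such that
\begin{enumerate}
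\item $\hat G$ is countable and Hausdorff, and every point other than $1_G$ is isolated;
\item every representation of $G$ without non-zero fixed vectors is contained in a multiple of the regular representation, so that $G$ has the Howe--Moore property;
\item $G$ is neither $\IN$ nor $\FC$, unless $H$ is compact.
\end{enumerate}
\end{cor}

\begin{proof}
In the proof of Theorem~\ref{thm-embed} the groups $V$ and $D$ are now trivial, so $G_j=M_j$ is compact. Hence each $X_j$ is countable and discrete, and $\hat G=\{1_G\}\cup\bigcup_jX_j$. This gives (1). If $\pi$ has no non-zero fixed vectors, then $\pi(z_j)$ increases to $1$ by Lemma~\ref{lem-tower}. So $\pi$ is a direct sum of subrepresentations of representations induced from compact subgroups, and (2) follows.

Suppose that $H$ is not compact, so that $Y$ is infinite and $G_k\neq G$ for all $k$. An invariant neighbourhood of $e$ contains $R_k$ for all large $k$, and hence contains $S_k$, which is conjugate to a subgroup of $R_k$. Since $S_k$ is transitive on $Y_k$, such a neighbourhood is not compact.
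\end{proof}

\section{Examples}\label{sec-ex}

The groups in Theorem~\ref{thm-embed} have continuous-trace $C^*$-algebras. Our first example shows that a Hausdorff dual does not force this. See \cite{A,ASS} for the upper multiplicity $M_U(\pi)$ and the relative lower multiplicity $M_L(\pi,(\pi_j))$.

\begin{example}
For each $k\in\{1,2,\dots,\infty\}$ we construct a group $G$ with countable Hausdorff dual and $M_U(1_G)=k$. When $k=\infty$, $C^*(G)$ does not have bounded trace, by \cite[Theorem~2.6]{ASS}.

Let $P_1,P_2,\dots$ be non-trivial finite groups, $Y=\bigoplus_jP_j$ and $Y_j=P_1\times\dots\times P_j$. Let $G$ be the closed group of those permutations $g$ of $Y$ which have the form
\[
(gy)_j=c_j(g;y_{j+1},y_{j+2},\dots)\,y_j\quad\quad(j\geq1)
\]
for some $P_j$-valued functions $c_j(g;\cdot)$. The stabiliser $G_j$ of the set $Y_j$ is compact and open. It is the product of the subgroups $S_j$ and $R_j$ which fix $Y\setminus Y_j$ and $Y_j$ pointwise, and the hypotheses of Lemma~\ref{lem-tower} hold just as before. So $G$ satisfies (1) and (2) of Corollary~\ref{cor-elliptic}.

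The map $g\mapsto c_j(g;e,e,\dots)$ is a homomorphism $G_j\to P_j$ which has kernel $G_{j-1}$ and maps $S_j$ onto $P_j$. For a non-trivial $\tau\in\hat P_j$, let $\pi_\tau=\Ind_{G_j}^G\tau$, acting on $\bigoplus_{gG_j}g\HH_\tau$. If $g\notin G_j$, the subgroup $gS_jg^{-1}$ of $G_0$ preserves the summand $g\HH_\tau$ and fixes no non-zero vector in it. So the space of $G_0$-fixed vectors is exactly $\HH_\tau$. This space is cyclic and is irreducible under $G_j$, so $\pi_\tau$ is irreducible. Inducing the regular representation of $P_j$ shows that $\ell^2(G/G_{j-1})$ is the direct sum of $\ell^2(G/G_j)$ and copies of the $\pi_\tau$. Since $G$ is not compact, $\ell^2(G/G_0)$ is a direct sum of representations $\pi_\tau$. Every non-trivial $\pi\in\hat G$ is square-integrable, and so embeds in $\ell^2(G/G_0)$ if it has a non-zero $G_0$-fixed vector. Thus the rank of $\pi(p_{G_0})$ is always $0$, $1$ or one of the numbers $\dim\tau$.

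For finite $k$, take every $P_j$ to be $\Z/p\Z\rtimes\Z/k\Z$, with $p\equiv1\pmod k$ prime and the action faithful. The largest dimension of an irreducible representation of this group is $k$. So the projection $p_{G_0}\in C^*(G)$ has rank at most $k$ throughout $\hat G$, and $M_U(1_G)\leq k$ by \cite[Theorem~2.5]{ASS}. Choose non-trivial $\tau_j\in\hat P_j$ of dimension $k$. An orthonormal basis of $\HH_{\tau_j}$ is fixed by $G_{j-1}$, so the $k$ corresponding vector states of $\pi_{\tau_j}$ converge to $1_G$. By \cite[Lemma~2.2(2)]{AaH},
\[
M_U(1_G)\geq M_L(1_G,(\pi_{\tau_j}))\geq k.
\]
If instead we let $\dim\tau_j\to\infty$, the same argument gives $M_U(1_G)=\infty$.
\end{example}

The \emph{FC-centre} of $G$ is the subgroup of elements with relatively compact conjugacy class. If it is dense, then condition (2) of Theorem~\ref{thm-haagerup} holds: write $s=ys'$ with $y\in U$ and $s'$ in the FC-centre, and let $K$ be the closure of the class of $s'$. So one might hope that density of the FC-centre characterises the Type I locally $\FD$ groups with Hausdorff dual. The next two examples show that it is neither necessary nor sufficient. Both have the form $G=N\rtimes K$ with $N$ a discrete and $K$ a compact elementary abelian $2$-group. They are Type I, locally elliptic and two-step nilpotent.

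\begin{example}
Let $K$ be the additive group of sequences $(k_n)$ in $M_2(\F_2)$ all of whose terms have the same trace. It acts on $N=\bigoplus_n(\F_2^2\oplus\F_2^2)$ by
\[
k\cdot(z_n,w_n)_n=(z_n+k_nw_n,w_n)_n.
\]
A character of $N$ is given by a sequence of pairs $(\chi_n,\eta_n)$ of row vectors, and its stabiliser is $\{k:\chi_nk_n=0\text{ for all }n\}$. Every row vector annihilates a matrix of trace $0$ and a matrix of trace $1$. So if two characters agree in their first $m$ coordinates, then each element of the stabiliser of one agrees in its first $m$ coordinates with an element of the stabiliser of the other. Thus the stabilisers vary continuously. For an action of a compact abelian group this implies that the crossed product has continuous trace \cite{W}. Hence $C^*(G)=C(\hat N)\rtimes K$ has Hausdorff spectrum.

If the terms of $k$ have trace $1$ then none of them is zero, so every element of $Nk$ has infinitely many $N$-conjugates in the closed discrete set $Nk$. The FC-centre is therefore contained in an open subgroup of index $2$.
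\end{example}

\begin{example}
Let $N$ be the $\F_2$-vector space with basis $z_0,z_1,\dots,w_1,w_2,\dots$, and let $K=\prod_{i\geq0}\F_2$ act by
\[
k\cdot z_i=z_i,\qquad k\cdot w_i=w_i+(k_{i-1}+k_i)z_0+k_iz_i.
\]
If $k$ has finite support, every element of $Nk$ has a finite conjugacy class. So the FC-centre is dense, and $\cortex(G)$ is trivial by Theorem~\ref{thm-haagerup}.

For $\chi\in\hat N$ with stabiliser $K_\chi$, let $\pi_\chi$ be the irreducible representation induced from the character $\chi\otimes1$ of $N\rtimes K_\chi$. It has the coefficient $(y,k)\mapsto\int_K\chi(k'\cdot y)\,dk'$, so $\chi\mapsto\pi_\chi$ is continuous. Let $\theta(y,k)=(-1)^{k_0}$. By Mackey's description of $\hat G$, $\pi_\chi\otimes\theta\simeq\pi_\chi$ if and only if $\theta$ is trivial on $K_\chi$. Now let $\chi$ be $-1$ on $z_0$, let $\chi_n$ be $-1$ on $z_0$ and $z_n$, and let both be $1$ on the remaining basis vectors. Then $K_\chi$ consists of the constant sequences, whereas every $k\in K_{\chi_n}$ has $k_0=\dots=k_{n-1}=0$. Hence $\pi_{\chi_n}\simeq\pi_{\chi_n}\otimes\theta$ converges to the two distinct points $\pi_\chi$ and $\pi_\chi\otimes\theta$. So $\hat G$ is not Hausdorff, even though the cortex is trivial.
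\end{example}

In all of these examples the FC-centre is non-trivial. Is there a non-trivial group with Hausdorff dual in which only the identity has a relatively compact conjugacy class?

\appendix
\section{Compact-by-abelian groups with continuous trace}

The following lemma was used in the proof of Theorem~\ref{thm-embed}.

\begin{lemma}\label{lem-app}
Let $M$ be a compact normal subgroup of $G$ with $G/M=V\times\Lambda$, where $V\cong\R^a$ and $\Lambda\cong\Z^b$. Suppose that $G$ has subgroups $L$ and $\Lambda'$ which map onto $V$ and $\Lambda$, and that $\Lambda'$ is abelian and commutes with $L$. Then $C^*(G)$ has continuous trace.
\end{lemma}

\begin{proof}
We first show that $G$ is Type I. Let $\sigma\in\hat M$ have dimension $d$. Its stabiliser $G_\sigma$ is open, so $G_\sigma/M=V\times\Lambda_\sigma$ for some subgroup $\Lambda_\sigma$ of $\Lambda$. The representation $\sigma$ extends to a projective representation of $G_\sigma$ on $\C^d$ whose multiplier is inflated from a multiplier $\omega$ of $G_\sigma/M$. By \cite[\S\S8--9]{M}, $G$ is Type I provided that, for every $\sigma$, the central extension $Q$ of $G_\sigma/M$ by $\T$ defined by $\bar\omega$ is Type I.

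Any $y\in V\times\Lambda_\sigma$ and $t\in\Lambda_\sigma$ have commuting lifts to $G_\sigma$. So the scalar $\omega(y,t)/\omega(t,y)$ is the commutator of two $d\times d$ unitary matrices, and taking determinants shows that it is a $d$th root of unity. The commutator map of $Q$ is multiplicative in each variable, so the elements of $Q$ lying over $d\Lambda_\sigma$ are central. Since $d\Lambda_\sigma$ is free abelian, the preimage of $V\times d\Lambda_\sigma$ in $Q$ is the direct product of a connected nilpotent Lie group and an abelian group. This preimage is Type I and has finite index, so $Q$ is Type I.

Thus $G$ is a Type I $\FD$ group, and $\hat G$ is Hausdorff by Theorem~\ref{thm-known}(2). Let $\pi\in\hat G$. The irreducible constituents of $\pi|_M$ form one $G$-orbit in $\hat M$, and the points of $\hat G$ which give the same orbit form an open set. As $G$ is Type I, this set contains a point $\pi'$ satisfying Fell's condition. Let $\lambda$ be the regular representation of the abelian group $G/M$. Then $\pi'$ is weakly contained in $\pi'\otimes\lambda=\Ind_M^G(\pi'|_M)$, which is weakly equivalent to $\Ind_M^G(\pi|_M)=\pi\otimes\lambda$. So $\pi'$ lies in the closure of $\{\pi\otimes\chi:\chi\in(G/M)^\wedge\}$. The points satisfying Fell's condition form an open set which is invariant under tensoring with characters. Hence $\pi$ satisfies Fell's condition, and $C^*(G)$ has continuous trace.
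\end{proof}

\end{document}
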